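\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\title{Finite-Energy Solutions of the Compressible Euler Equations\\
for Arbitrary Nozzles and Spherically Symmetric Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
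\maketitle

\begin{abstract}
We study global entropy solutions, with large data of finite relative energy, of the isentropic Euler
equations in a nozzle of cross-sectional area $A(x)$, for all adiabatic exponents $\gamma>1$.
When the gas is at rest or absent at the ends, we prove existence for every area function on the line
with $\log A\in BV_{loc}$. No bound, monotonicity, or integrability is required of $A$ or $A'$ at infinity,
and $A$ may be discontinuous. Closed ends at finite distance are also allowed.
For a moving non-sonic end-state and bounded $A'/A$, we find the necessary and sufficient
condition on $A$ for existence. The solutions satisfy the local energy inequality, and the density
belongs to $L^{(5\gamma-1)/2}_{loc}$ in space-time, which is the best possible exponent.
The proof rests on a local higher integrability estimate that couples a bilinear estimate for
logarithmically oscillating entropies with a flux estimate localized in the mass coordinate.
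As an application, we construct spherically symmetric solutions of the multidimensional Euler
equations that satisfy the local energy inequality across the origin.
\end{abstract}

\section{Introduction}

This paper deals with the global existence of entropy solutions for isentropic flow in a nozzle,
governed by the system
\begin{equation}\label{euler}
\begin{cases}
(A\rho)_t+(Am)_x=0,\\[1mm]
(Am)_t+\big(A(\frac{m^2}{\rho}+p(\rho))\big)_x=A'p(\rho)
\end{cases}
\end{equation}
for $t\in\R_+=[0,\infty)$ and $x\in I=(x_-,x_+)$, $-\infty\le x_-<x_+\le\infty$.
Here $\rho\ge0$ is the density, $m=\rho u$ the momentum, $A=A(x)>0$ the cross-sectional area, and
\[
p(\rho)=\kappa\rho^\gamma,\qquad \gamma>1,\qquad \kappa=\frac{\theta^2}{\gamma},\qquad
\theta=\frac{\gamma-1}{2}.
\]
We write $U=(\rho,m)$ and prescribe Cauchy data
\begin{equation}\label{data}
U|_{t=0}=U_0
\end{equation}
of finite energy relative to constant end-states $U_\pm=(\rho_\pm,m_\pm)$ at $x_\pm$.

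Liu \cite{Liu} solved this problem for data of small variation away from sonic and vacuum states.
Large bounded solutions are known under structural conditions on the nozzle, such as
integrability of $A'/A$; see Tsuge \cite{Tsuge}, Cao--Huang--Yuan \cite{CHY}, and their references.
For discontinuous areas, see Colombo--Guerra--Holle \cite{CGH}, where solutions of small variation are treated.
The finite-energy theory began with LeFloch--Westdickenberg \cite{LW}, who considered
$\gamma\le\frac53$ and $C^1$ areas bounded above and below, with the positive or the negative part of $A'$ in
$L^1\cap L^\infty$. Chen--Perepelitsa \cite{CP1} extended the compactness theory to all $\gamma>1$.
Chen--Schrecker \cite{CS} then allowed different end-states and areas tending to zero or infinity,
assuming that
\begin{equation}\label{old}
A\in C^2(\R),\qquad \frac{A'}{A}\in L^\infty(\R),\qquad
A'\in L^1(-\infty,0)\ \text{ or }\ A'\in L^1(0,\infty).
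\end{equation}
To our knowledge, these remain the most general finite-energy results for nozzles. They exclude
the de Laval nozzle $A=1+x^2$ and the periodic nozzle $A=2+\sin x$.
The reason is that the estimate of $\rho|u|^3$, due to Lions--Perthame--Tadmor \cite{LPT},
is obtained by integrating an entropy identity from infinity, so that $A'$ must be controlled on a half-line.

We show that this estimate is in fact local. Our standing assumption is only that
\begin{equation}\label{A}
\log A\in BV_{loc}(I),\qquad A\text{ is integrable near each finite end-point of }I .
\end{equation}
For $I=\R$, every positive $C^1$ function qualifies. Under \eqref{A}, we obtain global solutions for all data
of finite relative energy when $m_\pm=0$. If $m_+\ne0$, the corresponding statement is false, and we
determine the exact obstruction when $A'/A$ is bounded near that end and $U_+$ is not sonic.
We also raise the space-time integrability exponent of the density from
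$\max\{\gamma+1,\frac{3\gamma-1}{2}\}$, given by the estimates of \cite{LPT,LW,CP1,CS}, to the
optimal value $\frac{5\gamma-1}{2}$. This appears to be new even for constant $A$.

The method is as follows. Let $V=1+|u|+\rho^\theta$ and, on a bounded interval $J$, set
\begin{equation}\label{QB}
\cQ=\esssup_{x\in J}\int_0^T\rho V^3\,dt,\qquad \cB=\int_0^T\!\!\int_J\rho^{\gamma+1}V^3\,dx\,dt .
\end{equation}
A bilinear estimate for the entropies generated by the real and imaginary parts of $|s|^{2+i\beta}$ on
half-lines gives $\cB\le C(1+\cQ)$. Next, we cut off the identity of \cite{LPT} in the mass coordinate
instead of $x$. Such a cut-off moves with the gas and does not see the convective flux, and it gives
$\cQ\le C_\eps+\eps\cB$. Both inequalities involve only the energy, the dissipation, and the
variation of $\log A$ in $J$, together with a lower bound for the mass in $J$.

The choice $I=(0,\infty)$, $A=x^{d-1}$ describes spherically symmetric flows in $\R^d$.
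Finite-energy solutions were constructed in \cite{LW,CP2,CS}. Schrecker \cite{Sch} and
Chen--Wang \cite{CW} obtained weak solutions in the whole of $\R^d$, in the latter case with positive far-field density.
These works control the total energy. The local energy inequality for finite-energy data was left open in
\cite{LW}. In the planar case, with stochastic forcing, it was proved by Chen--Huang--Wang \cite{CHW} by cutting off the
generating function, a device that we also use. We prove it for all nozzles and, by an additional
argument, across the origin of $\R^d$.

In \S2, we define entropy solutions and state the main theorems. In \S3, we construct bounded
approximate solutions. The uniform estimates are proved in \S4, and the limit is taken in \S5.
In \S6, we prove the optimality statements, and \S7 treats spherical symmetry.

\section{Entropy Solutions and Main Theorems}

\subsection{Entropy}
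The state space is $\cU=\{(\rho,m):\rho>0\}\cup\{(0,0)\}$, with $u=0$ at the vacuum. We put
\[
c=\rho^\theta,\qquad w=|u|+c,\qquad V=1+w,\qquad h(\rho)=\frac{p(\rho)}{\gamma-1}.
\]
Since $\rho\le V^{1/\theta}$, the density is bounded wherever $V$ is, and
\begin{equation}\label{super}
(\rho V^2)^{1+\theta/\gamma}\le\rho V^3 .
\end{equation}
Let $\av{\cdot}$ be the average in $z\in(-1,1)$ for the probability density proportional to
$(1-z^2)^{\frac{3-\gamma}{2(\gamma-1)}}$, so that $\av z=0$ and $\av{z^2}=\theta/\gamma$.
For a generator $\psi$, evaluated at $s=u+cz$, define
\begin{equation}\label{pairs}
\eta^\psi=\rho\av{\psi},\qquad q^\psi=u\eta^\psi+\theta\rho c\av{z\psi},\qquad
g^\psi=\theta\rho c\av{z(\psi-u\psi')} .
\end{equation}
The $(\eta^\psi,q^\psi)$ are the weak entropy pairs, and $\eta^\psi$ is convex in $(\rho,m)$ if $\psi$ is
convex \cite{LPT}. In the variables $(\rho,u)$, we have $q^\psi-g^\psi=\rho u\,\partial_\rho\eta^\psi$, so that
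smooth solutions of \eqref{euler} satisfy $(A\eta^\psi)_t+(Aq^\psi)_x=A'g^\psi$.
For $\psi=1$, $s$, and $\frac12s^2$, the triple $(\eta^\psi,q^\psi,g^\psi)$ is
\[
(\rho,m,0),\qquad (m,\rho u^2+p,p),\qquad (\eta^*,q^*,0),
\]
where $\eta^*=\frac12\rho u^2+h(\rho)$ is the mechanical energy and $q^*=u(\eta^*+p)$.
From \eqref{pairs},
\begin{align}
V|\eta^\psi|+|q^\psi|+|g^\psi|&\le C\rho V^3&&\text{if }|\psi(0)|\le C_0,\ |\psi'(s)|\le C_0(1+|s|),\label{b1}\\
|\eta^\psi|+|q^\psi|+|g^\psi|&\le C\rho V^2&&\text{if }|\psi(0)|+\|\psi'\|_\infty\le C_0,\label{b2}\\
|q^\psi-u\eta^\psi|+|g^\psi|&\le C\rho^\gamma V&&\text{if }|\psi'(0)|+\|\psi''\|_\infty\le C_0,\label{b3}
\end{align}
with $C=C(\gamma,C_0)$. For \eqref{b3}, subtract the values of $\psi$ and $\psi-u\psi'$ at $z=0$.

The superscript $\#$ refers to $\psi=\frac12s|s|$. We recall from \cite{LPT,CP2} that
\begin{equation}\label{sharp}
q^\#\ge C^{-1}\rho w^3,\qquad g^\#\ge0 .
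\end{equation}
Indeed, since $\psi$ is odd and increasing, $u\av\psi+\theta c\av{z\psi}$ is positive for $(u,c)\neq0$, and it is
continuous and homogeneous of degree three. Moreover, $\psi-u\psi'=\frac12(c^2z^2-u^2)\sgn s$, and
symmetrization in $z$ gives $g^\#=\frac\theta2\rho c\av{|z|(c^2z^2-u^2)_+}$.

\subsection{Entropy Solutions}
We extend $A$ by zero, so that $A\in L^1_{loc}(\R)$. In $I$, we decompose the measure $A'$ into its absolutely
continuous and singular parts: $A'=A'_{ac}\,dx+A'_s$.

Let $U_\pm\in\cU$. The end $x_\pm$ is \emph{resting} if $m_\pm=0$, which includes the vacuum, and
\emph{moving} otherwise. A finite end is closed, and is always taken to be resting.
Fix a measurable reference state $\bar U(x)$, with $\bar\rho$ and $\bar u$ bounded, equal to $U_\pm$ near and beyond $x_\pm$.
The relative energy is
\[
E[U]=\int_I\eta(U|\bar U)A\,dx,\qquad \eta(U|\bar U)=\tfrac12\rho(u-\bar u)^2+h(\rho|\bar\rho),
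\]
where $h(\rho|\bar\rho)=h(\rho)-h(\bar\rho)-h'(\bar\rho)(\rho-\bar\rho)$. For bounded $(\bar\rho,\bar u)$,
\begin{equation}\label{comp}
C^{-1}(1+\rho V^2)\le1+\eta(U|\bar U)\le C(1+\rho V^2).
\end{equation}
In particular, the finiteness of $E[U]$ depends on $\bar U$ only through $U_\pm$.

\begin{definition}\label{def}
A measurable $U:\R_+\times I\to\cU$ is a \emph{finite-energy entropy solution} of \eqref{euler}--\eqref{data} if
the following hold.
\begin{enumerate}
\item[(i)] For all $T>0$ and compact $K\subset I$,
\[
\esssup_{t<T}E[U(t)]+\esssup_{x\in K}\int_0^T\rho V^3\,dt<\infty .
\]
\item[(ii)] For all $\varphi\in C^1_c(\R_+\times\R)$,
\[
\iint A(\rho\varphi_t+m\varphi_x)\,dx\,dt+\int A\rho_0\varphi(0,x)\,dx=0 .
\]
\item[(iii)] There is a measurable family of probability measures $\nu_{t,x}$ on $\cU$, defined
$dt\otimes|A_s'|$-a.e., with $\nu_{t,x}(\rho V^3)\in L^1_{loc}(\R_+\times I;dt\otimes|A_s'|)$, such that
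\begin{equation}\label{ent}
\begin{split}
&\iint\big(A\eta^\psi(U)\varphi_t+Aq^\psi(U)\varphi_x+A'_{ac}\,g^\psi(U)\varphi\big)\,dx\,dt\\
&\qquad+\iint\nu_{t,x}(g^\psi)\,\varphi\,dA_s'\,dt+\int A\eta^\psi(U_0)\varphi(0,x)\,dx\ge0
\end{split}
\end{equation}
for all convex $\psi$ of at most quadratic growth and all $0\le\varphi\in C^1_c(\R_+\times I)$.
\end{enumerate}
\end{definition}

Condition (ii) says that no mass crosses a finite end. The choice $\psi=\pm s$ in \eqref{ent} gives the momentum
equation, and $\psi=\frac12s^2$ gives the local energy inequality $(A\eta^*)_t+(Aq^*)_x\le0$.

If $A\in W^{1,1}_{loc}(I)$, the measures $\nu_{t,x}$ do not appear, and \eqref{ent} is the entropy condition of
\cite{LW,CS}, extended to quadratic generators and to the initial time. At a jump of $A$, the product $A'p(\rho)$
has no intrinsic meaning, and $\nu_{t,x}(p)\ge0$ represents the mean pressure on the wall of the step. Mass is
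conserved and energy is not created there, but we do not prescribe a particular junction law.

\subsection{Main Theorems}
Only moving ends need a hypothesis beyond \eqref{A}. We state it at $+\infty$; at $-\infty$, replace $A(x)$ by $A(-x)$.
A moving end is \emph{compatible} if, for some $L$, $\log A$ is Lipschitz on $[L,\infty)$ and
\begin{align}
\int_L^\infty\!\!\int_0^1\Big(\sqrt{A(x+y)}-\sqrt{A(x)}\Big)^2dy\,dx<\infty&\qquad\text{when }u_+^2\ne p'(\rho_+),\label{N}\\
\int_L^\infty\frac{A'(x)^2}{A(x)}\,dx<\infty&\qquad\text{when }u_+^2=p'(\rho_+).\label{S}
\end{align}

\begin{theorem}[Arbitrary Nozzles]\label{main}
Let $\gamma>1$, let $A$ satisfy \eqref{A}, and let each end be resting or compatible. For every measurable
$U_0:I\to\cU$ with $E[U_0]<\infty$, problem \eqref{euler}--\eqref{data} has a finite-energy entropy solution
such that $\rho^{\gamma+1}V^3\in L^1_{loc}(\R_+\times I)$. In particular,
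\begin{equation}\label{exps}
\rho\in L_{loc}^{\frac{5\gamma-1}{2}}(\R_+\times I),\qquad
m\in L_{loc}^{\min\{3,\frac{5\gamma-1}{\gamma+1}\}}(\R_+\times I).
\end{equation}
If $\bar U$ is a constant state $(\bar\rho,0)$, then $E[U(t)]\le E[U_0]$ for a.e.\ $t$.
\end{theorem}

\begin{theorem}[Optimality]\label{opt}
Let $\gamma>1$, and let $A$ satisfy \eqref{A}.
\begin{enumerate}
\item[\rm(i)] Let $m_+\ne0$, and let $\log A$ be Lipschitz on $[L,\infty)$. If, for some $T>0$, there is a weak solution $U$ of
the continuity equation in $(0,T)\times(L,\infty)$ with $\int_0^T\!\int_L^\infty\eta(U|U_+)A\,dx\,dt<\infty$,
then the integral in \eqref{N} is finite.
\item[\rm(ii)] There are data with $E[U_0]<\infty$ for which no finite-energy entropy solution has
$\rho\in L^r_{loc}(\R_+\times I)$ with $r>\frac{5\gamma-1}{2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $A'/A$ is bounded and $A'$ is integrable near an end, the integral in \eqref{S} is finite there, and hence so is the one in
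\eqref{N}. At the other end, the proof in \cite{CS} sets the velocity to zero by appeal to Galilean invariance.
With that normalization, \cite[Theorem 2.1]{CS} is contained in Theorem \ref{main}.
System \eqref{euler} is not Galilean invariant, however, and Theorem \ref{opt}(i) shows that the normalization is a true
hypothesis. A smooth $A>0$ equal to $1$ for $x\le0$ and to $x^2$ for $x\ge1$ satisfies \eqref{old}, but admits no
solution with bounded relative energy when $m_+\neq0$.
\end{remark}

\begin{remark}
For a moving end, we leave open the exact condition when $A'/A$ is unbounded or the end-state is sonic.
In the sonic case, the gap is that between the two integrals in \eqref{N}--\eqref{S}. They converge together if
$(\sqrt A)'$ is eventually monotone. For example, if $A=x^\alpha$ for large $x$, any given moving end-state is
possible exactly when $\alpha<1$.
\end{remark}

\begin{theorem}[Spherically Symmetric Solutions]\label{sph}
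Let $\gamma>1$, $d\ge2$, $I=(0,\infty)$, $A=x^{d-1}$, and $\bar U=(\bar\rho,0)$ with a constant $\bar\rho\ge0$.
If $E[U_0]<\infty$, the solution in Theorem {\rm\ref{main}} can be chosen so that $\rho(t,|\mathbf x|)$ and
$\mathbf u=u(t,|\mathbf x|)\mathbf x/|\mathbf x|$ satisfy $\rho V^3\in L^1_{loc}(\R_+\times\R^d)$ and
\begin{equation}\label{multi}
\begin{gathered}
\rho_t+\dv(\rho\mathbf u)=0,\qquad(\rho\mathbf u)_t+\dv(\rho\mathbf u\otimes\mathbf u)+\nabla p=0,\\
\eta^*_t+\dv\big((\eta^*+p)\mathbf u\big)\le0
\end{gathered}
\end{equation}
weakly, with their initial data, for test functions in $C^1_c(\R_+\times\R^d)$.
\end{theorem}

\section{Approximate Solutions}

We use two known theorems. Let $\Sigma_n=\{U\in\cU:w\le n\}$, a compact convex set.

\begin{theorem}[\cite{DiP,DCL,LPT,LPS}]\label{bounded}
Let $A\equiv1$ on $\R$. For measurable data with values in $\Sigma_n$, there is a global weak solution with values in $\Sigma_n$,
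weakly-$*$ continuous in time, that satisfies \eqref{ent} for all convex $\psi\in C^2$.
\end{theorem}

These are the vanishing viscosity solutions. The invariant region and the initial term in \eqref{ent} are inherited
from the viscous approximations.

\begin{theorem}[Chen--Perepelitsa \cite{CP1}]\label{compact}
Let $U^n:\R_+\times I\to\cU$ be a sequence for which $\rho^{\gamma+1}+\rho^{\gamma+\theta}+\rho|u|^3$ is bounded in
$L^1_{loc}$, and $\eta^\psi(U^n)_t+q^\psi(U^n)_x$ is precompact in $H^{-1}_{loc}((0,\infty)\times I)$ for each
$\psi\in C_c^2(\R)$. Then a subsequence of $(\rho^n,m^n)$ converges almost everywhere.
\end{theorem}

This is the result of \cite[\S\S5--8]{CP1}, stated in this form for $I=\R$ in \cite[Theorem 1.2]{HPWWZ}.
Its proof reduces the Young measure point by point, and so applies on any interval.
We verify the second hypothesis by Murat's lemma \cite{Murat}: a sequence that is locally bounded both as measures and in
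$W^{-1,r}$, for some $r>2$, is precompact in $H^{-1}_{loc}$.

\medskip
From now until the end of \S5, the hypotheses of Theorem \ref{main} hold and $n$ is large. We assume that
$\rho_0\not\equiv0$, since otherwise $U\equiv0$ is a solution.
Take $L>0$ large enough for all the moving ends. Let $0\le\zeta\le1$ be smooth, equal to $1$ on $\{\pm x\ge L+1\}$ for each
moving end, and zero outside the corresponding half-lines $\{\pm x\ge L\}$. If both ends are resting, $\zeta\equiv0$.
With a standard mollifier $\omega_n$ supported in $[-\frac1n,\frac1n]$, define on all of $\R$
\begin{equation}\label{An}
A_n=\zeta A+\omega_n*\big(\mathbf 1_{[-n,n]}(1-\zeta)A\big)+\tfrac1n(1-\zeta)e^x,\qquad a_n=\frac{A_n'}{A_n}.
\end{equation}
Then $A_n>0$, $a_n\in L^\infty(\R)$ for each $n$, and $A_n\to A$ a.e.\ and in $L^1_{loc}(\R)$. At a moving end, $A_n=A$
for $\pm x\ge L+2$. On each compact $K\subset I$, for large $n$,
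\begin{equation}\label{Aloc}
\begin{gathered}
C_K^{-1}\le A_n\le C_K,\qquad\|A_n'\|_{L^1(K)}\le C_K,\\
A_n'=B_n+\omega_n*A_s'\quad\text{with }B_n\to A_{ac}'\text{ in }L^1(K).
\end{gathered}
\end{equation}
Let $U_0^n=U_0$ on $\{x\in I:U_0\in\Sigma_n,\ A_n\le2A\}$, and $U_0^n=\bar U$ elsewhere. Dominated convergence, with the
majorants $2A\eta(U_0|\bar U)$ and $C(A\rho_0V_0^2+A_n)$, gives
\begin{equation}\label{init}
\int_\R A_n\eta(U_0^n|\bar U)\,dx\to E[U_0],\qquad
A_n\eta^\psi(U_0^n)\to A\eta^\psi(U_0)\ \text{ in }L^1_{loc}(\R)
\end{equation}
for $\psi$ of at most quadratic growth.

To keep the approximate solutions in $\Sigma_n$, we add a friction force $-Fm$ that acts only on large states moving
in the direction in which the nozzle narrows. Its coefficient, and the resulting entropy source, are
\begin{equation}\label{F}
F=\theta|a_n|c\,\Big(\frac{2w}{n}-1\Big)_+\mathbf 1_{\{a_nu<0\}},\qquad
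\sigma^\psi=A_n'g^\psi-A_nFm\av{\psi'} .
\end{equation}
On $\Sigma_n$, we have $0\le F\le\theta|a_n|c\,\mathbf 1_{\{w>n/2\}}$.

\begin{proposition}\label{approx}
There is a measurable $U^n:\R_+\times\R\to\Sigma_n$ such that, for every convex $\psi\in C^1$,
\begin{equation}\label{mu}
\mu^\psi(\varphi):=\iint\big(A_n\eta^\psi\varphi_t+A_nq^\psi\varphi_x+\sigma^\psi\varphi\big)\,dx\,dt
+\int A_n\eta^\psi(U_0^n)\varphi(0,x)\,dx
\end{equation}
defines a nonnegative measure on $\R_+\times\R$, where $\eta^\psi,q^\psi,\sigma^\psi$ are evaluated at $U^n$.
\end{proposition}

\begin{proof}
We use fractional steps, in the spirit of \cite{DCL}. In this proof, $n$ is fixed and constants may depend on it.
By mollification, it suffices to consider $\psi\in C^2$.

\smallskip
1. For fixed $x$, let $S_\tau$ be the flow of $\dot\rho=-a_n\rho u$, $\dot u=-Fu$. This system is locally Lipschitz in $(c,u)$.
Where $w\ge n$, we have $\dot w=-\theta a_nuc-F|u|\le0$. Hence $S_\tau$ preserves $\Sigma_n$. Along the flow,
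\[
\frac{d}{d\tau}\eta^\psi=H^\psi(x,U):=a_n(g^\psi-q^\psi)-Fm\av{\psi'} .
\]
The function $H^\psi$ is $O(\rho)$ and is continuous in $U\in\Sigma_n$, uniformly in $x$. Thus
$\eta^\psi(S_\tau U)-\eta^\psi(U)=\tau H^\psi(x,U)+o(\tau)$ uniformly.

\smallskip
2. Starting from $U_0^n$, define $U_\tau$ on each strip $j\tau\le t<(j+1)\tau$ by Theorem \ref{bounded}, and restart
with $U_\tau(j\tau)=S_\tau U_\tau(j\tau-)$ for $j\ge1$. For convex $\psi$, weak lower semicontinuity lets us include the terminal
value in the entropy inequality on each strip. Summing, we obtain, weakly and with data $U_0^n$,
\begin{equation}\label{split}
\eta^\psi(U_\tau)_t+q^\psi(U_\tau)_x\le\sum_{j\ge1}\big(\tau H^\psi(x,U_\tau(j\tau-))+o(\tau)\big)\delta_{t=j\tau}.
\end{equation}
The right side is locally bounded as a measure, and the left side is bounded in $W^{-1,\infty}$. Since their difference has a sign,
the left side is also locally bounded as a measure. Every $\psi\in C^2$ is a difference of convex $C^2$ functions, so
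Murat's lemma and Theorem \ref{compact} give $U_\tau\to U^n$ a.e.\ along a sequence $\tau\to0$.

\smallskip
3. Put $\hat U_\tau(t)=U_\tau((j+1)\tau-)$ for $j\tau\le t<(j+1)\tau$. For $0\le\xi\in C_c^1(\R)$ and a.e.\ $t$, the equations and the
energy inequality on one strip give
\[
\Big|\int\xi(\hat U_\tau-U_\tau)(t)\,dx\Big|\le C_\xi\tau,\qquad
\int\xi\big(\eta^*(\hat U_\tau)-\eta^*(U_\tau)\big)(t)\,dx\le C_\xi\tau .
\]
Therefore, any Young measure generated by $\hat U_\tau$ has barycenter $U^n$ and mean energy at most $\eta^*(U^n)$.
As $\eta^*$ is strictly convex on $\Sigma_n$, this measure is a Dirac mass, so $\hat U_\tau\to U^n$ in $L^1_{loc}$.
The limit of \eqref{split} is then $\eta^\psi(U^n)_t+q^\psi(U^n)_x\le H^\psi(x,U^n)$, with data $U_0^n$.
Testing it with the Lipschitz function $A_n\varphi$, $\varphi\ge0$, gives $\mu^\psi(\varphi)\ge0$.
\end{proof}

Since $U^n$ is bounded, Lipschitz test functions are allowed in \eqref{mu}. The map $\psi\mapsto\mu^\psi$ is linear and
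vanishes on affine functions. Writing $\mu=\mu^{s^2/2}$ and using the convex generators
$\frac12\|\psi''\|_\infty s^2\pm\psi$, we find that, whenever $\psi''\in L^\infty$,
\begin{equation}\label{dom}
|\mu^\psi|\le\|\psi''\|_\infty\,\mu,\qquad|\sigma^\psi|\le C_\psi|A_n'|\rho V^3 .
\end{equation}
The second bound follows from \eqref{b1} and \eqref{F}.

\section{Uniform Estimates}

In this section, we write $U$ for $U^n$. The constants $C$ may depend on $T$ and on the compact set under
consideration, but not on $n$.

\subsection{The Energy Estimate}
Let $\tilde U(x)$ be a state with $\tilde u$ and $h'(\tilde\rho)$ bounded and Lipschitz. Put $\tilde\eta=\eta(U|\tilde U)$ and
$\tilde q=u\tilde\eta+(u-\tilde u)(p(\rho)-p(\tilde\rho))$. Since
\[
\tilde\eta=\eta^*-\tilde um+\big(\tfrac12\tilde u^2-h'(\tilde\rho)\big)\rho+p(\tilde\rho),
\]
combining \eqref{mu} for $\psi=1,s,\frac12s^2$ gives the relative energy identity (\emph{cf.}\ \cite{Daf})
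\begin{equation}\label{rel}
(A_n\tilde\eta)_t+(A_n\tilde q)_x+\mu=-A_n\cR-A_nF\rho u(u-\tilde u),
\end{equation}
with initial data $U^n_0$. Here
\begin{align*}
\cR&=(\tilde u_x+a_n\tilde u)\big(p(\rho)-p(\tilde\rho)\big)+\tilde u_x\rho u(u-\tilde u)+h'(\tilde\rho)_x(m-\tilde m)\\
&=(\gamma-1)(\tilde u_x+a_n\tilde u)h(\rho|\tilde\rho)+\tilde u_x\rho(u-\tilde u)^2+r_1(\rho-\tilde\rho)+r_2\rho(u-\tilde u),
\end{align*}
where
\[
r_1=p'(\tilde\rho)(\tilde u_x+a_n\tilde u)+\tilde u\,h'(\tilde\rho)_x,\qquad
r_2=\big(\tfrac12\tilde u^2+h'(\tilde\rho)\big)_x .
\]
Where $\tilde\rho>0$, we also have $r_1=h''(\tilde\rho)(\tilde m_x+a_n\tilde m)$.

\begin{lemma}\label{ref}
There are such a state $\tilde U$ and a bounded function $f(x)\ge0$, both independent of $n$, with
$\int f(A_n+A)\,dx\le C$, such that, for all $U\in\cU$,
\begin{equation}\label{refb}
|\cR|+\eta(U|\bar U)\le C(\tilde\eta+f),\qquad\tilde\eta\le C\big(\eta(U|\bar U)+f\big).
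\end{equation}
Near each of $\pm\infty$, either $\tilde U=0$ or $\tilde\rho$ has a positive lower bound.
\end{lemma}

\begin{proof}
Near and beyond a resting end, take $\tilde U=U_\pm$ and $f=0$. Then $\cR=0$ there.

Consider a moving end, say $+\infty$, and let $b=\log A$. If $U_+$ is sonic, take $\tilde U=U_+$ and $f=(b')^2$. Otherwise, take
\begin{equation}\label{f}
f(x)=\int_0^1|b(x+y)-b(x)|^2\,dy .
\end{equation}
As $b$ is Lipschitz, \eqref{N} is equivalent to $\int_L^\infty fA\,dx<\infty$.
Let $b_1(x)=\int_0^1\omega(y)b(x+y)\,dy$, with $\omega\in C_c^\infty(0,1)$ of integral one, and let $b_2=b-b_1$. Then $b_2$ is Lipschitz and
$|b_1'|^2+|b_2|^2\le Cf$. The map $(\rho,u)\mapsto(\rho u,\frac12u^2+h'(\rho))$ has Jacobian $u^2-p'(\rho)$, which is nonzero at $U_+$.
Hence there is a smooth curve of states $W(y)$, $|y|\le y_0$, with $W(0)=U_+$, along which $\rho>0$, $m=m_+e^{-y}$, and
$\frac12u^2+h'(\rho)$ is constant. Let $\hat b_2$ be the truncation of $b_2$ to $[-y_0,y_0]$, and set $\tilde U=W(\hat b_2)$.
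Then $r_2=0$ and
\[
|r_1|\le C|b'-\hat b_2'|\le C\big(|b_1'|+\mathbf 1_{\{|b_2|\ge y_0\}}\big)\le C\sqrt f .
\]

In both cases, $r_2=0$ and $r_1^2+|\tilde U-U_+|^2\le Cf\le C$. Treating $|\rho-\tilde\rho|\le1$ and $|\rho-\tilde\rho|>1$ separately, we get
$|r_1(\rho-\tilde\rho)|\le C(f+h(\rho|\tilde\rho))$, which bounds $\cR$. Furthermore, for $W$ in a small neighborhood of $U_+$,
$\eta(U|W)$ is comparable to $|U-W|^2$ for $U$ in a slightly larger neighborhood, and to $1+\rho V^2$ for all other $U$.
With $y_0$ small, this gives the remaining inequalities in \eqref{refb} near the end.

What is left is a compact interval in $I$. There we take $f=1$, and interpolate $h'(\tilde\rho)\geq0$ and $\tilde u$ by Lipschitz
functions so that $\tilde u$ vanishes outside the half-lines $\{\pm x\ge L+2\}$ of the moving ends.
Then $a_n\tilde u$ is bounded and independent of $n$, and \eqref{refb} follows from \eqref{comp}.
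\end{proof}

\begin{proposition}\label{energy}
For all $T,R>0$,
\begin{equation}\label{en}
\esssup_{t<T}\Big(\int_\R A_n\eta(U|\bar U)\,dx+\int_{-R}^RA_n\rho V^2\,dx\Big)+\mu([0,T)\times\R)\le C .
\end{equation}
If $\bar U=(\bar\rho,0)$ is constant, then $\int A_n\eta(U(t)|\bar U)\,dx\le\int A_n\eta(U_0^n|\bar U)\,dx$ for a.e.\ $t$.
\end{proposition}

\begin{proof}
The last term in \eqref{rel} can be positive only where $|u|<|\tilde u|$ and $w>n/2$. There $|a_n|\le C$ and $c\ge n/4$, so this term is at most
$CA_n\rho c\le CA_n\tilde\eta$.

By the last assertion of Lemma \ref{ref}, there is $\Lambda_n$ such that $|\tilde q|\le\Lambda_n\tilde\eta$ for $U\in\Sigma_n$ and large $|x|$.
Let $\xi=\min\{1,(N-|x|-\Lambda_nt)_+\}$. For large $N$, we have $\tilde\eta\xi_t+\tilde q\xi_x\le0$ on $[0,T]\times\R$.
Then \eqref{rel}--\eqref{refb} give, for a.e.\ $t<T$,
\[
\int\xi A_n\tilde\eta\,dx\Big|_t+\int_{[0,t)\times\R}\xi\,d\mu\le\int A_n\eta(U_0^n|\tilde U)\,dx
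+C\int_0^t\Big(1+\int\xi A_n\tilde\eta\,dx\Big)dt' .
\]
Apply the Gronwall inequality, let $N\to\infty$, and use \eqref{init}, \eqref{refb}, and \eqref{comp}.
For constant $\bar U=(\bar\rho,0)$, take $\tilde U=\bar U$; the right side of \eqref{rel} is then nonpositive.
\end{proof}

The energy bound prevents the gas from leaving all compact sets in finite time.

\begin{lemma}\label{mass}
For each $T>0$, there are $\delta>0$ and $[y_1,y_2]\subset I$ such that
$\int_{y_1}^{y_2}A_n\rho\,dx\ge\delta$ for a.e.\ $t<T$ and all large $n$.
\end{lemma}

\begin{proof}
By \eqref{init}, there are $\delta,R_0>0$ with $\int_{-R_0}^{R_0}A_n\rho_0^n\,dx\ge8\delta$ for large $n$.
Let $v=\|\bar u\|_\infty$ and $R\ge R_0$, and set
\[
\xi=\min\Big\{1,\Big(2-\frac{|x|-vt}{R}\Big)_+\Big\},\qquad M(t)=\int\xi^2A_n\rho\,dx .
\]
Since $\xi_t+\bar u\xi_x\ge0$, the continuity equation and the bound on the first integral in \eqref{en} give
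\[
M'\ge-\frac2R\int\xi A_n\rho|u-\bar u|\,dx\ge-\frac CR\sqrt M,
\]
with $C$ independent of $R$. Fix $R$ so large that $M\ge2\delta$ on $[0,T]$. The interval $G=\{|x|\le2R+vT\}$ then contains mass at
least $2\delta$. By the H\"older inequality and \eqref{en},
\[
\int_{G\setminus[y_1,y_2]}A_n\rho\,dx\le C\Big(\int_{G\setminus[y_1,y_2]}A_n\,dx\Big)^{1-1/\gamma}.
\]
As $A_n\to A$ in $L^1(G)$ and $A=0$ outside $I$, this is at most $\delta$ for a large enough $[y_1,y_2]\subset I$ and all large $n$.
\end{proof}

\subsection{Local Higher Integrability}
The next lemma is the interaction estimate associated with Bony and Varadhan; see \cite{GP} for its use in conservation laws.

\begin{lemma}\label{inter}
For $i=1,2$, let $e_i,f_i\in L^\infty((0,T)\times\R)$ have bounded support, and let $\lambda_i=\partial_te_i+\partial_xf_i$ be a
measure of finite total variation $\|\lambda_i\|$ on $(0,T)\times\R$. With $N_i=\esssup_t\|e_i(t)\|_{L^1}$,
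\[
\Big|\iint(e_1f_2-e_2f_1)\,dx\,dt\Big|\le2N_1N_2+N_1\|\lambda_2\|+N_2\|\lambda_1\| .
\]
\end{lemma}

\begin{proof}
For smooth functions, integrate in time the identity
\[
\frac{d}{dt}\iint_{x<y}e_1(x)e_2(y)=\int(e_1f_2-e_2f_1)\,dx+\iint_{x<y}\big(\lambda_1(x)e_2(y)+e_1(x)\lambda_2(y)\big).
\]
In general, mollify at scale $\eps$, apply this on $(\eps,T-\eps)$, and let $\eps\to0$.
\end{proof}

By \eqref{dom}, only generators with bounded second derivative are at our disposal. The natural choice $s^2$, $s|s|$ gives a
determinant that vanishes for $|u|>c$. A slow logarithmic oscillation removes this degeneracy. For $\beta>0$, let
\[
\psi_1(s)=s^2\cos(\beta\log s),\qquad\psi_2(s)=s^2\sin(\beta\log s)\qquad\text{for }s>0,
\]
let $\psi_1=\psi_2=0$ for $s\le0$, and let $\psi_3(s)=\psi_1(-s)$, $\psi_4(s)=-\psi_2(-s)$.
These functions are $C^1$ with $\psi_i''\in L^\infty$. Denote their entropy pairs by $(\eta_i,q_i)$.

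\begin{lemma}\label{det}
If $\beta=\beta(\gamma)>0$ is small enough, then, on $\cU$,
\[
D:=(\eta_1q_2-\eta_2q_1)+(\eta_3q_4-\eta_4q_3)\ge C^{-1}\rho^{\gamma+1}w^3 .
\]
\end{lemma}

\begin{proof}
Let $\rho>0$, $s=u+cz$, and $s'=u+cz'$, and let $\av{\av{\cdot}}$ be the average in both $z$ and $z'$. By \eqref{pairs} and symmetrization,
\[
\eta_1q_2-\eta_2q_1=\tfrac\theta2\rho^2\av{\av{(s'-s)(\psi_1(s)\psi_2(s')-\psi_1(s')\psi_2(s))}},
\]
and likewise for $\psi_3,\psi_4$. Thus
\[
D=\tfrac\theta2\rho^2\av{\av{\mathbf 1_{\{ss'>0\}}\,s^2s'^2|s-s'|\sin(\beta\ell)}},\qquad\ell=|\log(s/s')| .
\]
Suppose that $ss'>0$ and, by symmetry, that $r=s'/s\le1$. Since $|s|\le w$, we have $\ell\ge1-r\ge|s-s'|/w$. Also
$r\ell\le1-r$ and $r\ell^2\le1$, so that
\[
s^2s'^2\ell^3=s^4r^2\ell^3\le s^4(1-r)\le w^3|s-s'| .
\]
Using $\sin y\ge y-y^3/6$ for $y\ge0$ and $|s-s'|\le2c$, we obtain
\[
D\ge\tfrac\theta2\rho^2c^2\Big(\frac\beta w\av{\av{\mathbf 1_{\{ss'>0\}}s^2s'^2(z-z')^2}}-\frac23\beta^3w^3\Big).
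\]
If $u\ge0$, then $s,s'\ge w/2$ for $z,z'\in(\frac12,1)$. If $u<0$, then $s,s'\le-w/2$ for $z,z'\in(-1,-\frac12)$.
The last average is therefore at least $c_0w^4$, with $c_0=c_0(\gamma)>0$.
Take $\beta^2=c_0$, and note that $\rho^2c^2=\rho^{\gamma+1}$.
\end{proof}

We now prove the main estimate.

\begin{proposition}\label{key}
For all $T>0$ and compact $K\subset I$, and all large $n$,
\begin{equation}\label{high}
\esssup_{x\in K}\int_0^T\rho V^3\,dt+\int_0^T\!\!\int_K\rho^{\gamma+1}V^3\,dx\,dt\le C(K,T).
\end{equation}
\end{proposition}

\begin{proof}
Let $J=(x_1,x_2)\Subset I$ contain $K$ and the interval $[y_1,y_2]$ of Lemma \ref{mass}. Define $\cQ$ and $\cB$ by \eqref{QB}.
Both are finite, since $U^n$ is bounded. The proof has four steps.

\smallskip
1. Let $\xi\in C_c^1(J)$ with $0\le\xi\le1$ and $\int|\xi'|\le2$. For $i=1,\dots,4$, put $e_i=\xi A_n\eta_i$ and $f_i=\xi A_nq_i$. Then
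\[
\lambda_i=\xi(\sigma^{\psi_i}-\mu^{\psi_i})+\xi'A_nq_i .
\]
By \eqref{b1}, \eqref{Aloc}, \eqref{dom}, and \eqref{en}, we have $N_i\le C$ and $\|\lambda_i\|\le C(1+\cQ)$.
Apply Lemma \ref{inter} to the index pairs $(1,2)$ and $(3,4)$, add, use Lemma \ref{det}, and let $\xi\uparrow\mathbf 1_J$.
Since $\rho^{\gamma+1}V^3\le C(1+\rho^{\gamma+1}w^3)$, this gives
\begin{equation}\label{BQ}
\cB\le C(1+\cQ).
\end{equation}

\smallskip
2. As in \cite{LW}, the continuity equation provides a locally Lipschitz mass coordinate $Y$ with
\[
Y_x=A_n\rho,\qquad Y_t=-A_nm .
\]
Let $\bar Y(t)$ be the mean of $Y(t,\cdot)$ over $(x_1,y_1)$. By \eqref{en}, $|\bar Y'|\le C$. Since $Y$ is nondecreasing in $x$,
Lemma \ref{mass} gives
\[
Y(t,x_1)\le\bar Y(t),\qquad Y(t,x_2)\ge\bar Y(t)+\delta\qquad\text{for }0\le t\le T .
\]
Divide $[0,T]$ into intervals, whose number is independent of $n$, on each of which $\bar Y$ varies by at most $\delta/4$.
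Fix one of them, $[t_1,t_2]$. Choose $\Theta\in C^1(\R)$ with $0\le\Theta\le1$ and $|\Theta'|\le4/\delta$, equal to $0$ below
$\bar Y(t_1)+\delta/3$ and to $1$ above $\bar Y(t_1)+2\delta/3$. Then, for $t\in[t_1,t_2]$, we have $\Theta(Y)=0$ near $x=x_1$ and
$\Theta(Y)=1$ near $x=x_2$.

\smallskip
3. Writing $\Theta=\Theta(Y)$, we obtain from \eqref{mu} that
\begin{equation}\label{lag}
(\Theta A_n\eta^\#)_t+(\Theta A_nq^\#)_x=\Theta'(Y)A_n^2\rho\,(q^\#-u\eta^\#)+\Theta(\sigma^\#-\mu^\#).
\end{equation}
Let $\chi\in C_c^1(t_1,t_2)$ with $0\le\chi\le1$ and $\int|\chi'|\le2$, and set
\[
P(x)=\int\chi\,\Theta A_nq^\#\,dt\ge0,\qquad Z=1+\int_0^T\!\!\int_J\rho^{\gamma+1}V\,dx\,dt .
\]
By \eqref{b3}, the first term on the right of \eqref{lag} is bounded by $C\rho^{\gamma+1}V$.
By \eqref{sharp} and \eqref{dom}, $|\sigma^\#|\le C|a_n|A_n(q^\#+1)$. The terms $\chi'\Theta A_n\eta^\#$ and $\Theta\mu^\#$ are controlled
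by \eqref{en}. Hence, testing \eqref{lag} with $\chi$ in time, we find that $P\in BV(J)$ and
\[
|P'|\le C|a_n|P\,dx+\lambda,\qquad\lambda(J)\le CZ,
\]
for a nonnegative measure $\lambda$. As $P$ vanishes near $x_1$, the Gronwall inequality and \eqref{Aloc} give
\[
P(x)\le\lambda(J)\exp\big(C\|a_n\|_{L^1(J)}\big)\le CZ\qquad\text{for a.e.\ }x\in J .
\]
The same argument, starting from $x_2$, applies with $1-\Theta$ in place of $\Theta$. Add the two bounds, let
$\chi\uparrow\mathbf 1_{(t_1,t_2)}$, and sum over the time intervals. By \eqref{sharp}, we conclude that $\cQ\le CZ$.

\smallskip
4. For every $\eps>0$, we have $\rho^{\gamma+1}V\le\eps\rho^{\gamma+1}V^3+C_\eps$, because $\rho$ is bounded where $V^2\le1/\eps$.
Together with \eqref{BQ}, this gives $\cQ\le C_\eps+C\eps(1+\cQ)$. Choosing $\eps$ small bounds $\cQ$, and then $\cB$.
\end{proof}

\section{Convergence to Entropy Solutions}

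We now prove Theorem \ref{main} in five steps.

\smallskip
1. \emph{Compactness.} Let $\psi\in C_c^2(\R)$. In $(0,\infty)\times I$,
\[
\eta^\psi(U^n)_t+q^\psi(U^n)_x=A_n^{-1}(\sigma^\psi-\mu^\psi)-a_nq^\psi(U^n).
\]
These measures are locally bounded, by \eqref{Aloc}, \eqref{dom}, \eqref{en}, and \eqref{high}.
Where $\psi(u+cz)\ne0$, we have $|u|\le C+c$, so that $|\eta^\psi|+|q^\psi|\le C\rho(1+c)$. Since
\begin{equation}\label{rho}
\rho^{\frac{5\gamma-1}{2}}=\rho^{\gamma+1}c^3\le\rho^{\gamma+1}V^3,
\end{equation}
the pairs are bounded in $L^r_{loc}$ for $r=\frac{5\gamma-1}{\gamma+1}>2$. By Murat's lemma and Theorem \ref{compact}, a subsequence of $U^n$
converges a.e.\ in $\R_+\times I$ to some $U=(\rho,m)$.

On $\{\rho>0\}$, we have $u^n\to u$. On $\{\rho=0\}$, the identity $\rho^n(V^n)^2=(\rho^n)^{1/3}(\rho^n(V^n)^3)^{2/3}$ and the H\"older
inequality show that $\rho^n(V^n)^2\to0$ in $L^1_{loc}$, and hence a.e.\ along a further subsequence. In particular, $U$ takes values in $\cU$.
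By \eqref{super}, $\rho^n(V^n)^2$ is locally equi-integrable. It follows from \eqref{b2} that, for every Lipschitz $\psi\in C^1$,
\begin{equation}\label{conv}
(\eta^*,\eta^\psi,q^\psi,g^\psi)(U^n)\to(\eta^*,\eta^\psi,q^\psi,g^\psi)(U)\qquad\text{in }L^1_{loc}(\R_+\times I).
\end{equation}

\smallskip
2. \emph{Bounds and conservation of mass.} Fatou's lemma, Propositions \ref{energy}--\ref{key}, and \eqref{init} give
Definition \ref{def}(i), the local integrability of $\rho^{\gamma+1}V^3$, and the last assertion of the theorem.
For $r=\min\{3,\frac{5\gamma-1}{\gamma+1}\}$, we have $|m|^r\le\rho V^3$ if $\rho\le1$, and
$|m|^r\le\rho^{r-\theta(3-r)}V^3\le\rho^{\gamma+1}V^3$ if $\rho>1$. With \eqref{rho}, this proves \eqref{exps}.

For a measurable set $G\subset[-R,R]$, \eqref{en} gives
\[
\int_GA_n(\rho^n+|m^n|)\,dx\le C\Big(\int_GA_n\,dx\Big)^{\frac{\gamma-1}{2\gamma}}\qquad\text{for a.e.\ }t<T .
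\]
Since $A_n\to A$ in $L^1_{loc}(\R)$, it follows that $A_nU^n\to AU$ in $L^1_{loc}(\R_+\times\R)$, where $AU=0$ outside $I$.
This proves Definition \ref{def}(ii).

\smallskip
3. \emph{The friction and the regular part of the source.} In Steps 3--4, $\psi\in C^1$ is convex and affine on two half-lines $\{\pm s\ge k\}$,
and $0\le\varphi\in C^1_c(\R_+\times I)$ is supported in $[0,T]\times K$. By \eqref{Aloc}, \eqref{F}, and \eqref{high},
\[
\int_0^T\!\!\int_KA_n|Fm^n\av{\psi'}|\,dx\,dt\le\frac Cn\int_K|A_n'|\int_0^T\rho^n(V^n)^3\,dt\,dx\le\frac Cn .
\]
The functions $x\mapsto\int\varphi g^\psi(U^n)\,dt$ are bounded in $L^\infty(K)$ by \eqref{high}, and converge in $L^1(K)$ by \eqref{conv}.
As $B_n\to A'_{ac}$ in $L^1(K)$,
\[
\iint\varphi B_ng^\psi(U^n)\,dx\,dt\to\iint\varphi A'_{ac}\,g^\psi(U)\,dx\,dt .
\]

\smallskip
4. \emph{The singular part of the source.} Let $A_s'=\alpha^+-\alpha^-$ be the Jordan decomposition. Let $\Pi_n^\pm$ be the image of
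$(\omega_n*\alpha^\pm)\,dx\,dt$ under $(t,x)\mapsto(t,x,U^n(t,x))$. It is defined over any compact subset of $\R_+\times I$ for large $n$.
Extend $\rho V^3$ to $\R_+\times\R$ by $+\infty$ off $\cU$. This function is lower semicontinuous and dominates $\rho+|m|$.
By \eqref{high}, its integrals with respect to $\Pi_n^\pm$ are bounded, locally in $(t,x)$.

The measures are therefore tight in $U$, and a subsequence converges to measures $\Pi^\pm$ with $(t,x)$-marginals $dt\otimes\alpha^\pm$,
for which $\rho V^3$ is integrable locally in $(t,x)$. Since $\alpha^+\perp\alpha^-$, disintegration of $\Pi^\pm$ gives a single family
$\nu_{t,x}$ of probability measures on $\cU$, independent of $\psi$, with the integrability required in Definition \ref{def}(iii).

For our $\psi$, both $\psi'$ and $\psi-s\psi'$ are bounded, so $|g^\psi|\le C\rho c(1+c)$. Thus $g^\psi$ extends continuously by zero to
$\{\rho=0\}$. It is uniformly integrable with respect to $\Pi_n^\pm$, by \eqref{super} and \eqref{b2}. Hence
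\[
\iint\varphi\,(\omega_n*A_s')\,g^\psi(U^n)\,dx\,dt\to\iint\varphi\,\nu_{t,x}(g^\psi)\,dA_s'\,dt .
\]
Using also \eqref{init} and \eqref{conv}, we pass to the limit in $\mu^\psi(\varphi)\ge0$ and obtain \eqref{ent} for these $\psi$.

\smallskip
5. \emph{General generators.} Let $\psi$ be convex with at most quadratic growth. Mollify it at scale $1/k$, and continue the result by its
tangent lines outside $[-k,k]$. The generators $\psi^k$ so obtained are covered by Steps 3--4. They satisfy $\psi^k\to\psi$ pointwise,
$(\psi^k)'\to\psi'$ a.e., and $|(\psi^k)'(s)|\le C(1+|s|)$ uniformly in $k$. The corresponding triples \eqref{pairs} converge at every point of
$\cU$ and are dominated by $C\rho V^3$. This majorant is locally integrable in each term of \eqref{ent}, and $C\rho_0V_0^2$ serves for the initial term.
Dominated convergence gives \eqref{ent} for $\psi$, and Theorem \ref{main} is proved. \qed

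\section{Optimality of the Hypothesis and of the Exponent}

\subsection{Moving End-States}
We prove Theorem \ref{opt}(i). The even convex function $\Phi(y)=\sqrt{1+y^2}-1$ is comparable to $\min\{y^2,|y|\}$, and
$\Phi(y+y')\le C(\Phi(y)+\Phi(y'))$. We claim that
\begin{equation}\label{orl}
\Phi(\rho-\rho_+)+\Phi(m-m_+)\le C\eta(U|U_+).
\end{equation}
Since $\rho_+>0$, the first term is at most $Ch(\rho|\rho_+)$. For the second, write $m-m_+=\rho(u-u_+)+u_+(\rho-\rho_+)$.
If $\rho\le2\rho_+$, then $\rho^2(u-u_+)^2\le C\eta(U|U_+)$. If $\rho>2\rho_+$, then
$\rho|u-u_+|\le\rho+\rho(u-u_+)^2\le C\eta(U|U_+)$. This proves \eqref{orl}.

Take $\chi\in C_c^1(0,T)$ with $\int\chi=1$, and set
\[
v_1(x)=\int\chi\,(m-m_+)\,dt,\qquad v_2(x)=\int\chi'\,(\rho-\rho_+)\,dt .
\]
By \eqref{orl} and Jensen's inequality, $\int_L^\infty(\Phi(v_1)+\Phi(v_2))A\,dx<\infty$. The continuity equation gives
$(A(m_++v_1))'=Av_2$. Thus, for a.e.\ $(x,y)\in(L,\infty)\times(0,1)$,
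\[
m_+\big(A(x+y)-A(x)\big)=(Av_1)(x)-(Av_1)(x+y)+\int_x^{x+y}Av_2\,dx' .
\]
As $b=\log A$ is Lipschitz, the values of $A$ on $[x,x+1]$ are comparable. Dividing by $m_+A(x)$, we find
\[
|b(x+y)-b(x)|\le C\Big(|v_1(x)|+|v_1(x+y)|+\int_x^{x+1}|v_2|\,dx'\Big).
\]
The left side is bounded, so its square is comparable to its image under $\Phi$. Hence
\[
|b(x+y)-b(x)|^2\le C\Big(\Phi(v_1(x))+\Phi(v_1(x+y))+\int_x^{x+1}\Phi(v_2)\,dx'\Big).
\]
Multiplying by $A(x)$ and integrating, we obtain $\int_L^\infty fA\,dx<\infty$ for $f$ in \eqref{f}. This is equivalent to the finiteness of
the integral in \eqref{N}. \qed

\subsection{The Integrability Exponent}
We prove Theorem \ref{opt}(ii). After a translation, $0\in I$. Take
\[
\rho_0(x)=|x|^{-1/\gamma}\big|\log|x|\big|^{-2},\qquad m_0=0
\]
near $0$, and $U_0=\bar U$ elsewhere. Then $E[U_0]<\infty$. Let $U$ be any finite-energy entropy solution.
Fix $0\le\xi\in C_c^1(-2,2)$ equal to $1$ on $[-1,1]$ and, for small $\eps$, let $M(t)=\int\xi(x/\eps)^2A\rho\,dx$. Then
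\[
C^{-1}\eps^{1-1/\gamma}|\log\eps|^{-2}\le M(0)\le C .
\]
The continuity equation and the energy bound give $|M'|\le C\eps^{-1}\sqrt M$ on $(0,1)$. So $M(t)\ge M(0)/4$ for
$t\le C^{-1}\eps\sqrt{M(0)}$. By the H\"older inequality,
\[
\int_0^1\!\!\int_{-2\eps}^{2\eps}\rho^r\,dx\,dt\ge C^{-1}\eps^{2-r}M(0)^{r+\frac12}
\ge C^{-1}\eps^{\frac{5\gamma-1-2r}{2\gamma}}|\log\eps|^{-2r-1}.
\]
If $r>\frac{5\gamma-1}{2}$, the right side tends to infinity as $\eps\to0$. \qed

\section{Spherically Symmetric Solutions and the Energy Inequality at the Origin}

We prove Theorem \ref{sph} for the solution constructed above, again assuming that $\rho_0\not\equiv0$. Fix $T>0$.
Here $\zeta\equiv0$ in \eqref{An}. Thus $A_n$ is nondecreasing on $(-\infty,n-1)$ and equals $e^x/n$ for $x\le-1/n$. In particular,
\eqref{comp} and \eqref{en} give
\begin{equation}\label{left}
\esssup_{t<T}\int_{-\infty}^2A_n\rho^n(V^n)^2\,dx\le C,
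\end{equation}
and the friction on $(-\infty,n-1)$ acts only where $m^n<0$.
Let $\xi_\eps(x)=\xi(x/\eps)$, where $\xi$ is smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

\subsection{Estimates up to the Origin}
As in \cite{CP2,Sch}, we use the sign of $g^\#$. By \eqref{sharp} and \eqref{F}, $\sigma^\#\ge0$ for $x<2$.
Let $\chi\in C_c^1(0,T)$ with $0\le\chi\le1$ and $\int|\chi'|\le2$, and let $P=\int\chi A_nq^\#(U^n)\,dt$. By \eqref{mu}, \eqref{en}, and \eqref{left},
the negative part of $P'$ has bounded mass on $(-\infty,2)$. Since $P$ is bounded on $(1,2)$ by \eqref{high}, we obtain, for a.e.\ $x<1$,
\begin{equation}\label{orig}
\int_0^TA_n\rho^n(V^n)^3\,dt\le C,\qquad\int_0^TA_n\rho^n(V^n)^2\,dt\le CA_n(x)^\vartheta,\qquad
\vartheta=\frac{\theta}{\gamma+\theta}.
\end{equation}
The second bound follows from the first by \eqref{super} and the H\"older inequality.
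By Fatou's lemma, both hold for $U$ and $A$, so that $\rho V^3\in L^1_{loc}(\R_+\times\R^d)$. Together with \eqref{conv}, the second bound
also yields
\begin{equation}\label{enconv}
A_n\eta^*(U^n)\to A\eta^*(U)\qquad\text{in }L^1((0,T)\times(-\infty,1)).
\end{equation}

By averaging test functions over spheres, Theorem \ref{main} gives \eqref{multi} in $\R_+\times(\R^d\setminus\{0\})$. In the mass and
momentum equations, multiply a general test function by $\xi_\eps(|\mathbf x|)$. The terms containing $\nabla\xi_\eps$ are bounded by
\[
\frac C\eps\int_\eps^{2\eps}\!\!\int_0^TA\rho V^2\,dt\,dx\le C\eps^{(d-1)\vartheta}\to0 .
\]
Hence these two equations hold in $\R_+\times\R^d$.

\subsection{The Energy Inequality}
This cut-off argument fails for the energy, because \eqref{orig} only bounds the cubic flux. We must show that the origin emits no energy.

\begin{lemma}\label{origin}
For all small $\eps$ and all $0\le\chi\in C_c^1([0,T))$,
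\begin{equation}\label{noem}
\iint\chi\xi_\eps'Aq^*(U)\,dx\,dt\le\iint\chi'(1-\xi_\eps)A\eta^*(U)\,dx\,dt+\chi(0)\int(1-\xi_\eps)A\eta^*(U_0)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
1. As $U^n$ is bounded and $A_n$ decays exponentially at $-\infty$, we may take $\varphi=\chi(1-\xi_\eps)$ and $\psi=\frac12s^2$ in \eqref{mu}.
The friction term is nonpositive, so \eqref{noem} holds with $(A_n,U^n,U_0^n)$ in place of $(A,U,U_0)$. Its right side converges, by
\eqref{init} and \eqref{enconv}. It remains to prove that
\begin{equation}\label{lsc}
\iint\chi\xi_\eps'Aq^*(U)\,dx\,dt\le\liminf_{n\to\infty}\iint\chi\xi_\eps'A_nq^*(U^n)\,dx\,dt .
\end{equation}
For $k\ge1$, let $(\eta^k,q^k,g^k)$ be generated by the convex function $\psi^k(s)=\frac12\min\{s+k,0\}^2$, which isolates the fast incoming gas.
We treat $q^k$ and $q^*-q^k$ separately.

\smallskip
2. Let $Y=\int_{-\infty}^xA_n\rho^n\,dx'$, and take $\delta$ and $y_2$ from Lemma \ref{mass}. Then $Y(t,y_2)\ge\delta$. By \eqref{left} and the H\"older inequality,
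$Y(t,2\eps)\le\delta/3$ for $t\le T$, if $\eps$ is small and $n$ is large. Choose a $C^1$ function $0\le\Theta\le1$ equal to $1$ below $\delta/3$ and
to $0$ above $2\delta/3$. The test function $\varphi=\chi\xi_\eps\Theta(Y)$ is supported in $[0,T)\times[\eps,y_2]$, and $\Theta(Y)=1$ on the support of
$\xi_\eps'$. Since $(\psi^k)'\le0$, the friction term in $\sigma^{\psi^k}$ is nonpositive on the support of $\varphi$. Therefore, $\mu^{\psi^k}(\varphi)\ge0$ and the
computation in \eqref{lag} give
\[
-\iint\chi\xi_\eps'A_nq^k(U^n)\le C\int_0^T\!\!\int_\eps^{y_2}\big(\eta^k+\rho|q^k-u\eta^k|+|g^k|\big)(U^n)+C\int_\eps^{y_2}A_n\eta^k(U_0^n),
\]
with $C$ independent of $n$ and $k$. The first integrand on the right vanishes unless $V>k$. By \eqref{b1} and \eqref{b3}, it is at most
$Ck^{-1}(\rho+\rho^{\gamma+1})V^3$. Then \eqref{high} and \eqref{init} imply that
\begin{equation}\label{tail}
\liminf_{n\to\infty}\iint\chi\xi_\eps'A_nq^k(U^n)\,dx\,dt\ge-\frac Ck-C\int_\eps^{y_2}A\eta^k(U_0)\,dx,
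\end{equation}
and the right side tends to zero as $k\to\infty$.

\smallskip
3. The flux $q^*-q^k$ is generated by $\hat\psi=\frac12s^2-\psi^k\ge0$. If $u<0$, then $s\le c$, so that $\hat\psi(s)\le\frac12c^2+k|s|$.
Using \eqref{b3}, we get
\[
q^*-q^k\ge u\eta^{\hat\psi}-C\rho^\gamma V\ge-C(\rho^\gamma V+k\rho V^2)\qquad\text{on }\cU .
\]
Evaluated at $U^n$, the right side converges a.e. It is also locally equi-integrable, by \eqref{super}, \eqref{high}, and the inequality
$\rho^\gamma V\le V^{-2}(\rho+\rho^{\gamma+1})V^3$. Moreover, $\liminf_n(q^*-q^k)(U^n)\ge(q^*-q^k)(U)$ a.e.: on $\{\rho>0\}$ this is continuity,
and on $\{\rho=0\}$ the lower bound tends to zero. Fatou's lemma gives
\[
\iint\chi\xi_\eps'A(q^*-q^k)(U)\,dx\,dt\le\liminf_{n\to\infty}\iint\chi\xi_\eps'A_n(q^*-q^k)(U^n)\,dx\,dt .
\]
Combine this with \eqref{tail} and let $k\to\infty$. Since $|q^k(U)|\le C\rho V^3\mathbf 1_{\{V>k\}}$, we obtain \eqref{lsc}.
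\end{proof}

Finally, let $0\le\varphi\in C_c^1([0,T)\times\R^d)$, and set
\[
\varphi_\eps=\xi_\eps(|\mathbf x|)\,\varphi+\big(1-\xi_\eps(|\mathbf x|)\big)\,\varphi(t,0).
\]
The weak form of the energy inequality holds for the first summand by Theorem \ref{main}, and for the second by Lemma \ref{origin}.
The functions $\varphi_\eps$ are uniformly Lipschitz and equal $\varphi$ for $|\mathbf x|\ge2\eps$. Since $\rho V^3$ is locally integrable in
$\R_+\times\R^d$, we may let $\eps\to0$. This proves Theorem \ref{sph}. \qed

\end{document}
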